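\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage{booktabs}
\usepackage{float}
\usepackage[ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\Maj}{Maj}
\DeclareMathOperator{\heavy}{heavy}
\DeclareMathOperator{\ord}{ord}
\newcommand{\eps}{\varepsilon}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
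\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}

\title{Deterministic Sparse Polynomial Interpolation\\ in Almost Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a sparse polynomial given by a straight-line program can be interpolated deterministically in time almost linear in its number of terms. Earlier algorithms with this dependence were randomized, and the best deterministic bound was quadratic. Suppose that a program of length $L$ over an associative ring with identity computes a polynomial with at most $T$ terms and degree less than $D$. Our algorithm finds every exponent and coefficient in
$$L\,T^{1+\eps}(\log D)^{O(\log\log D)}$$
operations. Over fields we obtain the bound $L\,T(\log D)^{O(1)}$, and over the integers we obtain a corresponding bound on the bit complexity. In particular, sparse integer convolution with cancellations has a deterministic near-linear algorithm when a bound on the output size is supplied. We also prove that over general rings, deterministic multiplication without such a bound takes quadratic time. The main theorem uses recursive recovery on the residue classes of the exponents, with a bounded decoder as in Graia's nested recovery technique, and combines it with a short explicit list of moduli that splits every large set of integers.
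\end{abstract}

\section{Introduction}
Sparse polynomial interpolation is a basic problem in computer algebra. A polynomial is given implicitly, for example as a product or a determinant, and the task is to list its nonzero terms. The intermediate expressions may be enormous even when the result is short, so one wants a running time that depends on the number of terms in the result and on the logarithm of its degree. The problem has been studied for decades, and it underlies fast algorithms for sparse multiplication, division, and convolution~\cite{BenOrTiwari,KlivansSpielman,GargSchost,Roche,GiorgiEtAl}.

In the version that we study, the input is a straight-line program of length $L$ that computes $f\in R[x]$, together with integers $1\le T\le D$, where $D\ge4$. It is promised that $f$ has at most $T$ nonzero terms and degree less than $D$. The output is the sorted list of these terms. We call this problem \emph{$(T,D)$-interpolation}.

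The standard approach computes $f\bmod(x^M-1)$, which hashes the exponents modulo $M$. A random prime $M$ of size about $T\log D$ isolates most terms, and this leads to randomized algorithms that are nearly linear in $T$~\cite{ArnoldEtAl}. A deterministic algorithm cannot easily tell whether a modulus is good, because the exponents are unknown and colliding terms may cancel. The known deterministic algorithms therefore use more than $T$ moduli of size more than $T$, and they take at least quadratic time~\cite{GargSchost,HuangGao}.

This paper closes the gap in the exponent of $T$. Our algorithm shares some features with the nested recovery technique that Graia~\cite{Graia} used to derandomize fully sparse matrix multiplication. That technique measures all columns of a residual at once over a direct-product ring. It decodes every column, including those that are too dense, with a decoder whose output is always short. The resulting errors are then repaired over a geometric sequence of scales. We take the columns of a polynomial to be the residue classes of its exponents, and we decode them recursively with a similarly bounded decoder.

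\subsection{Main Results}
Our main theorem makes no assumption on the coefficient ring. Hidden constants may depend on $\eps$.

\begin{theorem}[Deterministic interpolation over any ring]
\label{thm:main}
Let $R$ be an associative ring with identity and let $\eps>0$. Then $(T,D)$-interpolation over $R$ can be solved deterministically in
$$L\,T^{1+\eps}(\log D)^{O(\log\log D)}$$
ring and bit operations. The algorithm accesses $f$ only through the remainders $f\bmod(x^M-1)$, for a list of moduli $M$ that depends only on $T$, $D$, and $\eps$.
\end{theorem}

When $\log\log D=o(\sqrt{\log T})$, the last factor is $T^{o(1)}$. This range includes all degrees that are polynomial or quasi-polynomial in $T$. When division is available, a second and more algebraic argument gives a polylogarithmic overhead for all $T$ and $D$.

\begin{theorem}[Deterministic interpolation over fields]
\label{thm:field}
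Let $F$ be a field whose characteristic is known. Then $(T,D)$-interpolation over $F$ can be solved deterministically in $L\,T(\log D)^{O(1)}$ field and bit operations. The hidden constant does not depend on $F$.
\end{theorem}

\begin{corollary}
\label{cor:integers}
Let $R=\Z$, and let $H\ge4$ be a given bound on the absolute values of the coefficients of $f$ and of the coefficients that appear in the program. Then $(T,D)$-interpolation can be solved deterministically in $L\,T\log H\,(\log D\log\log H)^{O(1)}$ bit operations.
\end{corollary}

These results apply to sparse multiplication, also called sparse convolution, with arbitrary cancellations.

\begin{corollary}
\label{cor:product}
Suppose that we are given $g_1,g_2\in R[x]$ and bounds $T,D$ such that $g_1$, $g_2$, and $g_1g_2$ all have at most $T$ terms and degree less than $D$. Then $g_1g_2$ can be computed deterministically in $T^{1+\eps}(\log D)^{O(\log\log D)}$ ring and bit operations. If $R=\Z$ and the input coefficients have absolute value at most $H\ge4$, then $T\log H\,(\log D\log\log H)^{O(1)}$ bit operations suffice.
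\end{corollary}

The bound $T$ is part of the interpolation problem, but for multiplication it is an extra assumption. Section~\ref{sec:optimality} shows that this assumption is necessary over general rings. We do not know whether it can be removed over $\Z$.

\subsection{Previous Work}
Ben-Or and Tiwari~\cite{BenOrTiwari} adapted Prony's method to interpolate in characteristic zero from $2T$ evaluations along a geometric progression, and Kaltofen and Lakshman~\cite{KaltofenLakshman} accelerated its algebraic steps. Over the integers these evaluations can have about $TD$ bits. Over finite fields the method needs an element of large order, root finding, and discrete logarithms. Klivans and Spielman~\cite{KlivansSpielman} gave a deterministic algorithm whose running time is polynomial in the degree.

Garg and Schost~\cite{GargSchost} gave a deterministic algorithm for straight-line programs that is polynomial in $T$ and $\log D$. Arnold, Giesbrecht, and Roche~\cite{ArnoldEtAl} obtained a nearly linear dependence on $T$ with a Monte Carlo algorithm. The best deterministic bound that we know of is the quadratic bound of Huang and Gao~\cite{HuangGao}. The deterministic identity test of Bl\"aser, Hardt, Lipton, and Vishnoi~\cite{BlaserEtAl}, which uses the same remainders, is also quadratic.

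\begin{table}[H]
\centering
\caption{Interpolation of univariate straight-line programs. The notation $\widetilde O$ hides factors that are polylogarithmic in its argument.}
\small
\setlength{\tabcolsep}{5pt}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c l l l l}
\toprule
Year & Result & Randomness & Running time & Coefficients \\
\midrule
2009 & Garg and Schost & Deterministic & $\widetilde O(LT^4\log^2D)$ & Rings \\
2013 & Arnold et al. & Monte Carlo & $\widetilde O(LT\log^3D)$ & Rings \\
2020 & Huang and Gao & Deterministic & $\widetilde O(LT^2\log^2D+LT\log^3D)$ & Rings \\
\midrule
\textbf{2026} & \textbf{Theorem~\ref{thm:main}} & \textbf{Deterministic} & $LT^{1+\eps}(\log D)^{O(\log\log D)}$ & Rings \\
\textbf{2026} & \textbf{Theorem~\ref{thm:field}} & \textbf{Deterministic} & $LT(\log D)^{O(1)}$ & Fields \\
\bottomrule
\end{tabular}
\end{table}

For the convolution of nonnegative vectors, Cole and Hariharan~\cite{ColeHariharan} gave a near-linear Las Vegas algorithm, and Bringmann, Fischer, and Nakos~\cite{BringmannFischerNakos} gave a deterministic one. Later Las Vegas algorithms are due to Jin and Xu~\cite{JinXu} and Vaughn~\cite{Vaughn}. These algorithms rely on the absence of cancellations. For signed coefficients, the near-linear algorithms that we know of are Monte Carlo~\cite{Nakos,GiorgiEtAl,JinXu}. This includes the recent algorithm of Huang, Cao, Qiu, and Gao~\cite{HuangEtAl} for the setting in which $T$ is supplied. The randomized algorithms have much smaller logarithmic factors than ours.

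Several ideas that we use come from compressed sensing and pseudorandomness. Indyk~\cite{Indyk} used extractors to split a support into small groups, decoded each group, and reduced the residual by majority votes. Cheraghchi and Indyk~\cite{CheraghchiIndyk} obtained an almost linear deterministic Walsh--Hadamard transform from condensers that are linear over $\F_2$. Those hash functions are not available here, since ours must respect integer addition of exponents. Chan and Lewenstein~\cite{ChanLewenstein} hashed modulo products of small primes, which they chose by inspecting the set to be hashed. We choose such products without seeing the set. Our analysis follows the reconstruction argument of Nisan and Wigderson and of Trevisan~\cite{NisanWigderson,Trevisan}, with the weak designs of Raz, Reingold, and Vadhan~\cite{RazReingoldVadhan}.

\subsection{Technical Overview}
For a modulus $Q$, write $f=\sum_{r<Q}x^rf_{Q,r}(x^Q)$ and call the polynomials $f_{Q,r}$ the columns of $f$. Together they form one polynomial over the direct-product ring $R^Q$. The remainder of $f$ modulo $x^{QM}-1$ contains the remainder of every column modulo $x^M-1$. Thus an inner scheme for sparsity $s$ can be run on all columns at $Q$ times its cost.

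Some columns will have more than $s$ terms, and the inner decoder may fail on them without noticing. As in~\cite{Graia}, we require it to return at most $s$ terms on every input. A dense column then produces fewer false terms than it has true terms. Suppose that the residual has at most $K$ terms and that, on average over a list of moduli $Q$, at most $K/8$ terms lie in dense columns. A majority vote then leaves a residual with at most $K/2$ terms. We repeat this at the scales $K=T,T/2,T/4,\ldots$ until the inner decoder can finish the job.

The outer step differs from the one in~\cite{Graia}. There the columns are fixed and the sparsity threshold grows. Here the threshold is fixed, and the columns change with the scale. We therefore need a short list of moduli of size close to $K/s$ that splits every set of $K$ exponents.

Each of our moduli is a product of $d$ small primes. A set of exponents can be split badly only if, for some $i$, the $i$th prime often fails to subdivide the classes formed by the earlier primes. We choose the primes from overlapping parts of one short seed. The $i$th prime can then range over the whole pool while the earlier primes range over only $3d$ values. Given its residues modulo those $3d$ primes, an exponent on which the $i$th prime often fails must lie in a few known classes modulo many primes. Gallagher's larger sieve shows that there are few such exponents. This argument works when $K/s$ is a small power of $K$, so we take $s\approx T^{7/8}$ and recurse a constant number of times.

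Over a field, we use a geometric progression as the inner measurement and only small primes as outer moduli. Each column then has a locator polynomial whose roots encode its exponents. Greatest common divisors of these polynomials link the residues of each exponent modulo the different primes. This replaces both root finding and discrete logarithms.

Section~\ref{sec:preliminaries} sets up the model and the basic tools. Section~\ref{sec:nested} proves the nested recovery theorem, and Section~\ref{sec:splitters} constructs the moduli. Section~\ref{sec:main-proof} proves the upper bounds, and Section~\ref{sec:optimality} proves the lower bounds.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Notation and computational model.}
We write $[N]=\{1,\ldots,N\}$, and logarithms are in base two unless another base is shown. For $f=\sum_ef_ex^e$, let $\supp(f)=\{e:f_e\ne0\}$ and $\nnz(f)=|\supp(f)|$. Sparse polynomials are stored as sorted lists of terms. Throughout the paper,
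$$n:=\ceil{\log D}.$$
By enlarging $D$, we may assume that $n$ exceeds any constant that depends only on $\eps$. The difference of two distinct integers in $[0,D)$ has fewer than $n$ prime divisors. The $N$th prime is $O(N\log N)$, and the first $N$ primes can be listed in time nearly linear in $N$.

A \emph{straight-line program} of length $L$ is a sequence of $L$ elements of $R[x]$. Each is either an explicitly listed polynomial with at most $T$ terms and degree less than $D$, or the sum, difference, or product of two earlier elements. The last element is $f$. This includes the usual model, in which the listed polynomials are $x$ and constants. Intermediate results may have any degree and any number of terms. The variable $x$ commutes with $R$, but $R$ need not be commutative.

A ring operation is an addition, subtraction, multiplication, or zero test, and over a field we also allow division. In the proofs we charge one unit for an arithmetic operation on $O(n)$-bit integers. Converting to bit operations costs a factor $n^{O(1)}$, which all of our bounds absorb.

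For $M\ge1$, the \emph{probe} $\pi_M(f)$ is the coefficient vector of $f\bmod(x^M-1)$. Its entry at position $j\in\{0,\ldots,M-1\}$ is $\sum_{e\equiv j\ (\mathrm{mod}\ M)}f_e$. All of our moduli are $2^{O(n)}$. Running the program modulo $x^M-1$, with the multiplication algorithm of Cantor and Kaltofen~\cite{CantorKaltofen} for arbitrary rings, computes $\pi_M(f)$ in
\begin{equation}
\label{eq:probe}
L(M+T)\,n^{O(1)}
\end{equation}
operations.

For $Q\ge1$, the \emph{columns} of $f$ modulo $Q$ are the unique polynomials $f_{Q,0},\ldots,f_{Q,Q-1}$ with $f=\sum_rx^rf_{Q,r}(x^Q)$. Since $r+Qe\equiv r+Qj\pmod{QM}$ exactly when $e\equiv j\pmod M$, we have
\begin{equation}
\label{eq:columns}
\pi_{QM}(f)_{r+Qj}=\pi_M(f_{Q,r})_j\qquad(0\le r<Q,\ 0\le j<M).
\end{equation}
This identity does not require $Q$ and $M$ to be coprime.

\subsection{Bounded recovery schemes.}

\begin{definition}[Scheme]
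\label{def:scheme}
Let $1\le s\le D$ be an integer. An \emph{$s$-scheme} is a list $\cM$ of moduli together with a deterministic decoder $\Dec$ that has the following properties.
\begin{enumerate}
\item On every tuple $(w_M)_{M\in\cM}$ with $w_M\in R^M$, the decoder returns a polynomial with at most $s$ terms and degree less than $D$.
\item If $\nnz(g)\le s$ and $\deg g<D$, then $\Dec\bigl((\pi_M(g))_{M\in\cM}\bigr)=g$.
\end{enumerate}
The scheme has \emph{count} $A$ if $|\cM|\le A$. It has \emph{cost} $C$ if $C$ bounds each of $s$, $\sum_{M\in\cM}M$, the time to list $\cM$, and the running time of $\Dec$ on every input.
\end{definition}

We track the count separately because subtracting a known polynomial takes one pass over its terms for each modulus.

For polynomials $u_1,\ldots,u_N$, define $\Maj(u_1,\ldots,u_N)$ one exponent at a time. Its coefficient is the value shared by more than half of the $u_j$, or zero if there is no such value.

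\begin{lemma}
\label{lem:majority}
For every polynomial $g$,
$$\nnz\bigl(\Maj(u_1,\ldots,u_N)-g\bigr)\le\frac2N\sum_{j=1}^N\nnz(u_j-g).$$
If $W=N+\sum_j\nnz(u_j)$, then the majority can be computed in $O(W\log(2W))$ operations.
\end{lemma}

\begin{proof}
If the majority differs from $g$ at an exponent, then at least half of the $u_j$ differ from $g$ there. This gives the inequality. To compute the majority, sort all terms by exponent and discard the exponents that occur at most $N/2$ times. For each remaining exponent, the Boyer--Moore algorithm~\cite{BoyerMoore} finds the majority value, if there is one, with $O(N)$ equality tests.
\end{proof}

The recursion starts from a quadratic scheme. This is the usual combination of isolation and Chinese remaindering, as in Iwen~\cite{Iwen}. We include the proof because we need the guarantee on arbitrary inputs.

\begin{lemma}
\label{lem:base}
For every $1\le s\le D$, there is an $s$-scheme with count $s\,n^{O(1)}$ and cost $s^2n^{O(1)}$.
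\end{lemma}

\begin{proof}
Use the moduli $qp$, where $q$ ranges over the first $2sn+1$ primes and $p$ ranges over the first $n$ primes. By~\eqref{eq:columns}, the probes of $g$ give $\pi_p(g_{q,r})$ for all $q$, $r$, and $p$.

For each $q$, the decoder builds a polynomial $u_q$ as follows. Fix $r<q$, and suppose that for every $p$ the vector in the place of $\pi_p(g_{q,r})$ has exactly one nonzero entry, at position $j_p$. Let $c$ be the nonzero entry for $p=2$, and let $j$ be the least nonnegative integer with $j\equiv j_p\pmod p$ for all $p$. If $r+qj<D$, add $cx^{r+qj}$ to $u_q$. In all other cases, column $r$ contributes nothing. The decoder returns the majority of the $u_q$ if it has at most $s$ terms, and zero otherwise. The count, the cost, and the first property follow.

Now let $\nnz(g)\le s$ and $\deg g<D$. The product of the first $n$ primes is at least $D$, so every column with at most one term is decoded correctly. Fix $e<D$. If $u_q$ is wrong at $e$, then the residue class of $e$ modulo $q$ contains two exponents of $g$. Hence $q$ divides $e-e'$ for some $e'\in\supp(g)\setminus\{e\}$. At most $sn$ primes have this property, so the majority is correct at $e$.
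\end{proof}

\subsection{A sieve and a design.}
The next lemma is a form of Gallagher's larger sieve~\cite{Gallagher}, or equivalently of the Johnson bound for Chinese remainder codes.

\begin{lemma}
\label{lem:sieve}
Let $h\ge1$ and $0<\eta\le1$. Consider $P\ge2hn/\eta^2$ distinct primes, and for each such prime $p$ let $Y_p$ be a set of at most $h$ residues modulo $p$. Then at most $2h/\eta$ integers $e\in[0,D)$ satisfy $e\bmod p\in Y_p$ for at least $\eta P$ of the primes.
\end{lemma}

\begin{proof}
Suppose that there are $N\ge1$ such integers. Assign to each of them exactly $w=\ceil{\eta P}$ pairs $(p,e\bmod p)$ with $e\bmod p\in Y_p$. There are at most $hP$ possible pairs, and two distinct integers share fewer than $n$ pairs. The Cauchy--Schwarz inequality, applied to the multiplicities of the pairs, gives
$$\frac{(Nw)^2}{hP}\le Nw+N^2n.$$
Since $w^2/(hP)\ge\eta^2P/h\ge2n$, the last term is at most half of the left side. Therefore $N\le2hP/w\le2h/\eta$.
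\end{proof}

\begin{lemma}[Raz, Reingold, and Vadhan~\cite{RazReingoldVadhan}]
\label{lem:design}
For integers $b,d\ge1$, one can compute in time $(bd)^{O(1)}$ sets $I_1,\ldots,I_d\subseteq[b^2]$ of size $b$ such that $\sum_{j<i}2^{|I_i\cap I_j|}\le3d$ for every $i$.
\end{lemma}

\begin{proof}
Divide $[b^2]$ into $b$ blocks of size $b$. Each set will contain one element of every block. Given $I_1,\ldots,I_{i-1}$, choose the elements of $I_i$ independently and uniformly. Then $2^{|I_i\cap I_j|}$ has expectation $(1+1/b)^b<3$ for each $j<i$. Its conditional expectations are explicit products, so we can fix the elements one at a time without increasing the expected sum.
\end{proof}

\section{Nested Recovery over Residue Classes}
\label{sec:nested}
In this section we turn a scheme for a small sparsity into a scheme for a larger one. The construction does not depend on how the probes are obtained.

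For a finite set $S$ of integers, let $\heavy_s(S,Q)$ be the number of elements of $S$ whose residue class modulo $Q$ contains more than $s$ elements of $S$.

\begin{definition}[Splitter]
A nonempty list $\cQ$ of moduli is a \emph{$(K,s)$-splitter} if every set $S$ of at most $K$ integers in $[0,D)$ satisfies
$$\frac1{|\cQ|}\sum_{Q\in\cQ}\heavy_s(S,Q)\le\frac K8.$$
The list may contain repetitions, and $K$ need not be an integer.
\end{definition}

Fix integers $1\le s<t\le D$ and an $s$-scheme $(\cM,\Dec)$. Put $k:=\ceil{\log(t/s)}$ and $K_i:=t/2^i$. Then $K_i>s$ for $i<k$, and $K_k\le s$. For each $0\le i<k$, let $\cQ_i$ be a $(K_i,s)$-splitter. Let $\cQ_k$ consist of the single modulus $1$. The new scheme uses the moduli $QM$ with $Q$ in one of the lists $\cQ_i$ and $M\in\cM$. Its decoder is Algorithm~\ref{alg:nested}.

\begin{algorithm}[H]
\caption{Nested recovery from probes}
\label{alg:nested}
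\DontPrintSemicolon
\SetKwInput{KwInput}{Input}
\SetKwInput{KwOutput}{Output}
\KwInput{Vectors $w_{QM}\in R^{QM}$ for all $0\le i\le k$, $Q\in\cQ_i$, and $M\in\cM$.}
\KwOutput{A polynomial with at most $t$ terms and degree less than $D$.}
$z\leftarrow0$\;
\For{$i\leftarrow0$ \KwTo $k$}{
\ForEach{$Q\in\cQ_i$}{
$v_M\leftarrow w_{QM}-\pi_{QM}(z)$ for every $M\in\cM$\;
\For{$r\leftarrow0$ \KwTo $Q-1$}{
$v_{M,r}\leftarrow\bigl((v_M)_{r+Qj}\bigr)_{0\le j<M}$ for every $M\in\cM$\;
$c_r\leftarrow\Dec\bigl((v_{M,r})_{M\in\cM}\bigr)$\;
}
$u_Q\leftarrow\sum_rx^rc_r(x^Q)$, with all terms of degree at least $D$ deleted\;
}
$z\leftarrow z+\Maj\bigl((u_Q)_{Q\in\cQ_i}\bigr)$\;
\lIf{$\nnz(z)>2t$}{\Return $0$}
}
\Return $z$ if $\nnz(z)\le t$, and $0$ otherwise\;
\end{algorithm}

\medskip
For the next two lemmas, assume that $w_{QM}=\pi_{QM}(f)$ for a polynomial $f$ with $\nnz(f)\le t$ and $\deg f<D$. We first bound the damage caused by the dense columns.

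\begin{lemma}
\label{lem:one-modulus}
Let $g=f-z$ be the residual at the start of round $i$. For every $Q\in\cQ_i$,
$$\nnz(u_Q-g)\le2\heavy_s(\supp(g),Q).$$
\end{lemma}

\begin{proof}
Probes are additive, so $v_M=\pi_{QM}(g)$. By~\eqref{eq:columns}, $v_{M,r}=\pi_M(g_{Q,r})$. Every column has degree less than $D$. If $\nnz(g_{Q,r})\le s$, then $c_r=g_{Q,r}$. Otherwise, the first property of a scheme gives
$$\nnz(c_r-g_{Q,r})\le s+\nnz(g_{Q,r})\le2\nnz(g_{Q,r}).$$
Summing over the columns with more than $s$ terms proves the bound before any terms are deleted. The deleted terms do not occur in $g$, so deleting them can only reduce the number of errors.
\end{proof}

\begin{lemma}
\label{lem:invariant}
For every $0\le i\le k$, the algorithm reaches round $i$ with $\nnz(f-z)\le K_i$. It returns $f$.
\end{lemma}

\begin{proof}
Initially $z=0$ and $K_0=t$. Suppose that the statement holds for some $i<k$, and let $g=f-z$. By Lemmas~\ref{lem:majority} and~\ref{lem:one-modulus} and the splitter property, the number of terms in the next residual is at most
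$$\frac2{|\cQ_i|}\sum_{Q\in\cQ_i}\nnz(u_Q-g)\le\frac4{|\cQ_i|}\sum_{Q\in\cQ_i}\heavy_s(\supp(g),Q)\le\frac{K_i}2=K_{i+1}.$$
The updated $z$ has at most $t+K_{i+1}\le2t$ terms, so the algorithm continues.

At the start of round $k$, the residual has at most $s$ terms. Lemma~\ref{lem:one-modulus} with $Q=1$ shows that it is recovered exactly. After this round, $z=f$.
\end{proof}

\begin{theorem}
\label{thm:nested}
Suppose that the $s$-scheme has count $A$ and cost $C$. Let $N=\sum_{i=0}^k|\cQ_i|$, let $Q_{\max}$ be the largest modulus in these lists, and suppose that the lists can be computed in time $\tau$. Then the construction above is a $t$-scheme with count $NA$ and cost
$$O\bigl(\tau+nN(Q_{\max}C+At)\bigr),$$
provided that $N$, $Q_{\max}$, and $C$ are $2^{O(n)}$.
\end{theorem}

\begin{proof}
The first property of a scheme is enforced by the algorithm, and Lemma~\ref{lem:invariant} gives the second. There are at most $NA$ moduli, and their sum is at most $NQ_{\max}C$.

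Consider an arbitrary input. At the start of each round, $z$ has at most $2t$ terms. For one modulus $Q$, forming all the vectors $v_M$ therefore takes $O(QC+At)$ operations. The $Q$ calls to $\Dec$ take at most $QC$ operations, and $u_Q$ has at most $Qs\le QC$ terms. Sorting these terms and taking majorities adds a factor $O(n)$ by Lemma~\ref{lem:majority}. Summing over the $N$ moduli gives the stated cost.
\end{proof}

\section{Explicit Splitters}
\label{sec:splitters}
We now construct the outer moduli. The parameter $h$ below is the factor by which one prime is meant to shrink a residue class.

\begin{theorem}
\label{thm:splitter}
Let $h\ge2$ and $1\le d\le n$ be integers. Let $P=2^b\ge512n^3h$ be a power of two, and let $B$ be at least the $P$th prime. In time $2^{b^2}(Bn)^{O(1)}$, one can compute a list of $2^{b^2}$ moduli, each at most $B^d$, that is a $(K,s)$-splitter whenever
$$B^{3d+1}\le K\le sh^d.$$
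\end{theorem}

\begin{proof}
Index the first $P$ primes by the strings in $\{0,1\}^b$, and take $I_1,\ldots,I_d$ from Lemma~\ref{lem:design}. For a seed $y\in\{0,1\}^{b^2}$, let $p_i(y)$ be the prime indexed by the restriction of $y$ to $I_i$. The list consists of the products
$$Q_y:=p_1(y)\,p_2(y)\cdots p_d(y).$$
The primes in a product need not be distinct.

Fix a set $S$ of at most $K$ integers in $[0,D)$. For $e\in S$ and $0\le i\le d$, define
$$S_i(e,y):=\{e'\in S:e'\equiv e\ (\mathrm{mod}\ p_j(y))\text{ for all }j\le i\}.$$
In particular, $S_0(e,y)=S$. Say that $e$ \emph{stalls at step $i$} under $y$ if $|S_i(e,y)|>|S_{i-1}(e,y)|/h$. If $e$ never stalls, then $|S_d(e,y)|\le K/h^d\le s$. Every element of $S$ congruent to $e$ modulo $Q_y$ belongs to $S_d(e,y)$. Hence every element counted by $\heavy_s(S,Q_y)$ stalls at some step.

Set $\eta:=1/(16d)$. Then $2hn/\eta^2=512d^2hn\le P$, so Lemma~\ref{lem:sieve} applies.

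\begin{claim}
For each $i\in[d]$ and a uniformly random seed, the expected number of elements of $S$ that stall at step $i$ is at most $\eta K+2hB^{3d}/\eta$.
\end{claim}

\begin{proof}[Proof of claim]
Fix the bits of $y$ outside $I_i$ arbitrarily. The remaining choices of $y$ correspond bijectively to the $P$ values of the prime $p=p_i(y)$. As $p$ varies, an earlier prime $p_j(y)$ takes $2^{|I_i\cap I_j|}$ values. Thus all the primes $p_j(y)$ with $j<i$ belong to one fixed set of at most $3d$ primes. Partition $S$ into \emph{types} according to the residues modulo all the primes in this set. There are at most $B^{3d}$ types.

Fix a type. For each $p$, the set $S_{i-1}(e,y)$ is the same for all elements $e$ of this type. Let $Y_p$ contain the residues modulo $p$ that are taken by more than a $1/h$ fraction of that set. Then $|Y_p|<h$. An element $e$ of the type stalls at step $i$ exactly when $e\bmod p\in Y_p$. By Lemma~\ref{lem:sieve}, at most $2h/\eta$ elements of the type stall with probability at least $\eta$.

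Over all types, there are at most $2hB^{3d}/\eta$ such elements. The other elements contribute at most $\eta K$ to the expectation. Averaging over the fixed bits proves the claim.
\end{proof}

Summing over the $d$ steps shows that the average of $\heavy_s(S,Q_y)$ is at most
$$d\eta K+\frac{2dhB^{3d}}\eta=\frac K{16}+32d^2hB^{3d}.$$
Since $32d^2h\le P/16\le B/16$ and $B^{3d+1}\le K$, this is at most $K/8$.
\end{proof}

\section{Proof of Main Results}
\label{sec:main-proof}

\subsection{Arbitrary rings.}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that $\eps\le1$, and set
$$\delta:=\eps/2,\qquad a:=\ceil{4/\delta},\qquad h:=n^a,\qquad B:=n^{a+4}.$$
Then $B\le h^{1+\delta}$. Let $P=2^b$ be the least power of two that is at least $512n^3h$. The $P$th prime is $O(n^{a+3}\log n)$, which is at most $B$ for large $n$. Also $b=O(\log n)$. Below, $\Gamma$ denotes a sufficiently large quantity of the form $2^{O(\log^2n)}$.

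\begin{claim}
Let $t$ be an integer with $B^{32}\le t\le D$, and let $s=\ceil{t^{7/8}}$. If there is an $s$-scheme with count $A$ and cost $C=2^{O(n)}$, then there is a $t$-scheme with count $\Gamma A$ and cost $\Gamma\bigl((t/s)^{1+\delta}C+At\bigr)$.
\end{claim}

\begin{proof}[Proof of claim]
Consider a scale $K$ with $s<K\le t$, and put $d:=\ceil{\log_h(K/s)}$. Then $1\le d\le n$ and $K\le sh^d$. Since $h^{d-1}<t/s\le t^{1/8}$, we have
$$B^{d-1}\le(t/s)^{1+\delta}\le t^{1/4}.$$
Together with $B^4\le t^{1/8}$, this gives
$$B^{3d+1}=B^4\bigl(B^{d-1}\bigr)^3\le t^{7/8}\le K.$$
Theorem~\ref{thm:splitter} therefore provides a $(K,s)$-splitter with $2^{b^2}$ moduli, each at most $B(t/s)^{1+\delta}$. At most $n$ scales are needed. Apply Theorem~\ref{thm:nested} with $N\le n2^{b^2}+1$, $Q_{\max}\le B(t/s)^{1+\delta}$, and $\tau=2^{O(\log^2n)}$.
\end{proof}

Define $T_0:=T$ and $T_{j+1}:=\lceil T_j^{7/8}\rceil$. Let $J$ be the first index with $T_J\le\max\{T^\delta,B^{32}\}$. For $j<J$ we have $T_j\ge2^{16}$, so $T_{j+1}\le2T_j^{7/8}\le T_j^{15/16}$. Hence $J\le\lceil\log_{16/15}(1/\delta)\rceil$, which is a constant.

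We show by downward induction on $j$ that there is a $T_j$-scheme with count and cost
$$A_j:=\Gamma^{J-j+1}T_J,\qquad C_j:=(2\Gamma)^{J-j+1}T_J\,T_j^{1+\delta}.$$
All of these quantities are $2^{O(n)}$. Lemma~\ref{lem:base} gives the case $j=J$. For $j<J$, the claim gives count $\Gamma A_{j+1}=A_j$ and cost
$$\Gamma\Bigl((2\Gamma)^{J-j}T_J\,T_j^{1+\delta}+\Gamma^{J-j}T_J\,T_j\Bigr)\le C_j.$$

Since $J$ is constant and $T_J\le T^\delta n^{O(1)}$, the resulting $T$-scheme satisfies
$$A_0\le T^\delta2^{O(\log^2n)},\qquad C_0\le T^{1+2\delta}2^{O(\log^2n)}.$$
Its moduli depend only on $T$, $D$, and $\eps$. By~\eqref{eq:probe}, computing all of its probes and running its decoder takes
$$L(C_0+A_0T)\,n^{O(1)}\le L\,T^{1+\eps}2^{O(\log^2n)}$$
operations. Finally, $2^{O(\log^2n)}=(\log D)^{O(\log\log D)}$.
\end{proof}

\subsection{Fields.}
The field algorithm uses Prony's method in place of the recursion. We rely on the following standard facts.

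\begin{proposition}[see~\cite{KaltofenLakshman,GathenGerhard}]
\label{prop:algebra}
Over any field, each of the following tasks can be done deterministically in $T\log^{O(1)}(2T)$ field operations.
\begin{enumerate}
\item Given at most $T$ pairs $(c_j,\alpha_j)$, compute the sums $\sigma_i=\sum_jc_j\alpha_j^i$ for $0\le i<2T$.
\item Given these sums, where the $c_j$ are nonzero and the $\alpha_j$ are distinct and nonzero, compute the locator polynomial $\prod_j(X-\alpha_j)$.
\item Given these sums and the distinct elements $\alpha_j$, compute the $c_j$.
\item Given a polynomial $\Lambda$ of degree at most $T$ and nonconstant monic polynomials $U_1,U_2,\ldots$ of total degree at most $T$, compute all of the $\gcd(\Lambda,U_j)$.
\end{enumerate}
\end{proposition}

To keep the nodes $\alpha_j$ distinct, we need an element of multiplicative order at least $D$. We construct a short list that contains one. Let $p_1,\ldots,p_n$ be the first $n$ primes, and define
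$$\Phi_i(y):=1+y+\cdots+y^{p_i-1},\qquad m:=16n^2\sum_{i=1}^np_i.$$
Thus $m=n^{O(1)}$. Let $\ell$ be the characteristic of $F$. If $\ell=0$ or $\ell>2^m$, put $\mu(y):=y-2$. Otherwise, let $\mu\in\F_\ell[y]$ be monic and irreducible with $m<\deg\mu\le n^{O(1)}$.

Such a polynomial can be found in $n^{O(1)}$ bit operations. Indeed, Adleman and Lenstra~\cite{AdlemanLenstra} give an unconditional deterministic algorithm that, on input $\ell$ and $d$, runs in time $(d\log\ell)^{O(1)}$ and returns an irreducible polynomial over $\F_\ell$ of degree between $d/(c\log\ell)$ and $d$. Here $c$ is an absolute constant, and in our case $\log\ell\le m$.

The first part of the next proof counts distinct products in the manner of Agrawal, Kayal, and Saxena~\cite{AKS}.

\begin{lemma}
\label{lem:order}
Let $\theta$ be any root of $\mu$ in an algebraic closure of $F$. For $u\in[2n]$, define
$$\omega_u:=\prod_{i=1}^n\Phi_i(\theta)^{u^{i-1}}.$$
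These elements are nonzero, and at least one of them has multiplicative order at least $D$, possibly infinite.
\end{lemma}

\begin{proof}
If $\ell=0$, every $\omega_u$ is an integer greater than $1$. Assume from now on that $\ell>0$.

Consider the products $\prod_i\Phi_i^{c_i}$ with $0\le c_i<16n^2$. We first show that their values at $\theta$ are nonzero and distinct. If $\ell>2^m$, these values are positive integers below $2^m$. They are distinct because the numbers $\Phi_i(2)=2^{p_i}-1$ are pairwise coprime and greater than $1$. If $\ell\le2^m$, use the identity $\gcd(y^{p_i}-1,y^{p_j}-1)=y-1$ for $i\ne j$, which holds over every field. It shows that the nonconstant polynomials $\Phi_i$ are pairwise coprime over $\F_\ell$. The products are therefore distinct nonzero polynomials of degree less than $m<\deg\mu$, so their values at $\theta$ are nonzero and distinct.

Let $G$ be the subgroup of $\F_\ell(\theta)^*$ generated by the $\Phi_i(\theta)$. It is cyclic, and
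$$|G|\ge(16n^2)^n=4^n(2n)^{2n}\ge D^2(2n)!.$$
Fix a generator $\gamma$ and write $\Phi_i(\theta)=\gamma^{a_i}$. Then $\omega_u=\gamma^{A(u)}$, where $A(X):=\sum_ia_iX^{i-1}\in\Z[X]$.

Let $q$ be a prime divisor of $|G|$. Write $v_q$ for the $q$-adic valuation, and put $v:=v_q((2n)!)$. Since the $\Phi_i(\theta)$ generate $G$, some $a_i$ is not divisible by $q$. Suppose that $q^{v+1}$ divides $A(u_j)$ for $n$ distinct points $u_1,\ldots,u_n\in[2n]$. In the Lagrange formula for $A$ at these points, the $j$th denominator divides $(u_j-1)!\,(2n-u_j)!$, and hence divides $(2n)!$. Thus every coefficient of $(2n)!\,A$ is divisible by $q^{v+1}$. It follows that $q$ divides every $a_i$, which is a contradiction.

Consequently, at least $n$ values of $u$ satisfy $v_q(A(u))\le v$. For each of them, $v_q(\ord\omega_u)\ge v_q(|G|)-v$. Combining these inequalities for all $q$ gives
$$\prod_{u=1}^{2n}\ord\omega_u\ge\left(\frac{|G|}{(2n)!}\right)^n\ge D^{2n}.$$
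Some factor on the left is at least $D$.
\end{proof}

We now split locator polynomials by greatest common divisors. Fischer~\cite{Fischer} uses a related idea to avoid root finding when computing sumsets of real numbers.

\begin{proof}[Proof of Theorem~\ref{thm:field}]
We first describe the algorithm over $E:=F(\theta)$, where $\theta$ is a root of $\mu$. At the end we explain how to simulate $E$.

Each $\omega_u$ can be computed with $n^{O(1)}$ multiplications. Fix $\omega=\omega_u$. For $p\in\{1,p_1,\ldots,p_n\}$ and $0\le i<2T$, compute $f(\omega^ix)\bmod(x^p-1)$. Its coefficient at position $r$ is
\begin{equation}
\label{eq:two-sided}
\sigma_{p,r,i}:=\sum_{e\equiv r\ (\mathrm{mod}\ p)}f_e\,(\omega^e)^i.
\end{equation}
For each polynomial listed explicitly in the program, the corresponding values are obtained by repeated squaring and Proposition~\ref{prop:algebra}(1), one residue class at a time. The other instructions are executed in $E[x]/(x^p-1)$. This takes $LTn^{O(1)}$ operations in total.

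Suppose for the moment that $\omega$ has order at least $D$. The nodes $\omega^e$ for $e\in\supp(f)$ are then distinct. Proposition~\ref{prop:algebra}(2), applied to~\eqref{eq:two-sided}, gives all of the polynomials
$$\Lambda_{p,r}(X):=\prod_{\substack{e\in\supp(f)\\e\equiv r\ (\mathrm{mod}\ p)}}(X-\omega^e).$$
Start with a list that contains only $\Lambda_{1,0}$, or with the empty list if $\Lambda_{1,0}=1$. For $p=p_1,\ldots,p_n$ in turn, replace each polynomial $U$ in the list by the nonconstant polynomials among $\gcd(U,\Lambda_{p,r})$ for $0\le r<p$. Each new polynomial inherits the labels of $U$ and receives the additional label $(p,r)$.

The list always remains a factorization of $\Lambda_{1,0}$, so its total degree is at most $T$. By Proposition~\ref{prop:algebra}(4), all the refinements take $Tn^{O(1)}$ operations. Two nodes stay in the same factor only if their exponents agree modulo all the primes processed so far. Since $\prod_ip_i\ge D$, the final factors are linear, and their labels determine their exponents by Chinese remaindering. Proposition~\ref{prop:algebra}(3) then gives the coefficients.

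We do not know which $\omega_u$ has large order, so we run this procedure for every $u\in[2n]$. We abandon a run if it divides by zero, exceeds the time bound above, or fails to produce a polynomial $z\in E[x]$ with at most $T$ terms and degree less than $D$. We accept $z$ if
$$z(\omega_{u'}^i)=f(\omega_{u'}^i)\qquad\text{for all }u'\in[2n]\text{ and }0\le i<2T.$$
The right sides are among the values~\eqref{eq:two-sided}, and the left sides are computed by Proposition~\ref{prop:algebra}(1). By Lemma~\ref{lem:order}, some run produces $f$, and it is accepted. Conversely, $z-f$ has at most $2T$ terms and degree less than $D$. For an element $\omega_{u'}$ of order at least $D$, the test is a Vandermonde system with distinct nodes. Hence an accepted $z$ equals $f$.

It remains to simulate $E$, since $\mu$ may be reducible over $F$. We use dynamic evaluation~\cite{DellaDoraEtAl}. Maintain a nonconstant monic divisor $\nu\in F[y]$ of $\mu$, initially $\mu$ itself, and represent elements by polynomials modulo $\nu$. To test whether $a(y)$ is zero, compute $\gcd(a,\nu)$. If this is $1$, answer that $a$ is nonzero. In that case $a$ is invertible modulo $\nu$. Otherwise, replace $\nu$ by the gcd and answer that $a$ is zero. Precede each division by such a test.

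At every moment, all answers given so far are correct for every root $\theta$ of the current $\nu$. The simulation thus follows a valid run of the algorithm, at $n^{O(1)}$ operations in $F$ per step. At the end, the polynomial that represents $f_e$ takes the value $f_e$ at every root of $\nu$. Since $\mu$ has distinct roots, its remainder modulo $\nu$ is the constant $f_e$. The total number of operations is $LTn^{O(1)}$.
\end{proof}

The two corollaries now follow.

\begin{proof}[Proof of Corollary~\ref{cor:integers}]
Let $\ell$ range over the first $\ceil{\log(2H+1)}$ primes. These have $O(\log\log H)$ bits, and their product exceeds $2H$. The reduction of $f$ modulo $\ell$ still has at most $T$ terms and degree less than $D$. Theorem~\ref{thm:field} computes it in $LT(n\log\log H)^{O(1)}$ bit operations. Chinese remaindering then recovers each of the at most $T$ coefficients. With product trees~\cite{GathenGerhard}, reducing one input coefficient modulo all the primes, or reconstructing one output coefficient, takes $\log H(\log\log H)^{O(1)}$ bit operations.
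\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:product}]
The sequence $g_1,g_2,g_1g_2$ is a straight-line program of length three, so Theorem~\ref{thm:main} gives the first statement. Over $\Z$, the coefficients of the product have absolute value at most $TH^2$. Since $\log(TH^2)\le n+2\log H$, Corollary~\ref{cor:integers} gives the second statement.
\end{proof}

\section{Optimality}
\label{sec:optimality}
We show that the exponent of $T$ cannot be lowered, and that over general rings Corollary~\ref{cor:product} needs the bound on the output. Both arguments are elementary. In the second statement, an algorithm may obtain ring elements only from its input, the constants $0$ and $1$, and ring operations.

\begin{theorem}[Optimality]
\label{thm:optimal}
\leavevmode
\begin{enumerate}
\item Over a nonzero ring, $(T,D)$-interpolation cannot be solved in $LT^\gamma(\log D)^{O(\log\log D)}$ operations for any $\gamma<1$.
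\item Consider a deterministic algorithm that multiplies sparse polynomials over every commutative ring and receives no bound on the number of terms in the product. For every $t\ge1$, it makes at least $t^2$ zero tests on some pair of polynomials that have $t$ terms each, degree less than $t^2$, and product zero.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), let $T=D=2^k$. The polynomial $\prod_{i<k}(1+x^{2^i})$ has $T$ terms and a program of length $O(k)$. Writing the output takes $\Omega(T)$ operations.

For (2), let $\beta=(\beta_{ij})_{0\le i,j<t}$ be a matrix over $\F_2$. Let $R_\beta$ be the $\F_2$-algebra with basis $1,a_0,\ldots,a_{t-1},b_0,\ldots,b_{t-1},w$ in which
$$a_ib_j=b_ja_i=\beta_{ij}w$$
and all other products of basis elements different from $1$ are zero. This algebra is commutative. It is associative because any product of three basis elements different from $1$ is zero. Put $g_1=\sum_ia_ix^i$ and $g_2=\sum_jb_jx^{tj}$. Then
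$$g_1g_2=\sum_{i,j}\beta_{ij}\,w\,x^{i+tj},$$
which is zero exactly when $\beta=0$.

Run the algorithm over $R_0$. Every ring element that it computes is an expression in the inputs. By induction on the expression, its value in $R_\beta$ has the form $v+\lambda(\beta)w$. Here $v$ lies in the span of $1$, the $a_i$, and the $b_j$ and does not depend on $\beta$, and $\lambda$ is a linear form.

If the algorithm makes fewer than $t^2$ zero tests, then some $\beta\ne0$ is annihilated by the linear forms of all the tested elements. Over $R_\beta$, every test has the same outcome as over $R_0$. The algorithm therefore returns the empty list over $R_\beta$ as well, which is incorrect.
\end{proof}

\section{Conclusion}
Randomness does not improve the exponent of $T$ in the interpolation of straight-line programs. Over arbitrary rings, this follows from nested recovery on residue classes together with an explicit list of moduli that splits every large support. Over fields and over the integers, the deterministic overhead is polylogarithmic in the degree.

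Our results leave three questions open. The first is whether the factor $(\log D)^{O(\log\log D)}$ in Theorem~\ref{thm:main} can be made polylogarithmic. This factor comes entirely from the seed length $b^2$ in Theorem~\ref{thm:splitter}. The second is to determine the best exponent of $\log D$ in Theorem~\ref{thm:field}, which we have not tried to optimize. The third is whether sparse integer polynomials can be multiplied deterministically in near-linear time without a bound on the output. Theorem~\ref{thm:optimal}(2) does not apply to $\Z$. By Corollary~\ref{cor:product} and repeated doubling of $T$, it would suffice to verify a claimed sparse product deterministically in near-linear time.

\end{document}
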